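# A short proof of hypertranscendence for walks in the quarter plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreyfus, Hardouin, Roques and Singer proved that, with nine exceptions, the generating series of nonsingular small-step quadrant walks with infinite group satisfy no algebraic differential equation in $x$ or in $y$. We give a short, self-contained proof. It needs no analytic continuation of the series, no difference Galois theory and no model-by-model computation of orbits. The nine exceptions come out of the argument.

## 1. Introduction

Let $\mathcal D\subset\{-1,0,1\}^2\setminus\{(0,0)\}$ be a set of steps, which we name by compass directions. Put $d_{\rm N}=1$ if ${\rm N}\in\mathcal D$ and $d_{\rm N}=0$ otherwise, and similarly for the other directions. Let
$$Q(x,y,t)=\sum_{i,j,n\ge0} q(i,j,n)\,x^iy^jt^n,$$
where $q(i,j,n)$ counts the $n$-step walks in $\mathbb Z_{\ge0}^2$ from $(0,0)$ to $(i,j)$ with steps in $\mathcal D$. The series converges absolutely for $|x|,|y|\le1$ and $|t|<1/|\mathcal D|$.

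Put $\chi(x,y)=\sum_{(i,j)\in\mathcal D}x^iy^j$. Then $xy\chi=A(x)y^2+B(x)y+C(x)$, where
$$A=d_{\rm NE}x^2+d_{\rm N}x+d_{\rm NW},\qquad B=d_{\rm E}x^2+d_{\rm W},\qquad C=d_{\rm SE}x^2+d_{\rm S}x+d_{\rm SW}.$$

Call $\mathcal D$ *nonsingular* if any three consecutive compass directions include a step of $\mathcal D$. This agrees with the definition in [DHRS]; see the note after Lemma 1. The *group* of $\mathcal D$ is generated by the birational involution
$$\iota_1(x,y)=\Big(x,\frac{C(x)}{A(x)\,y}\Big)$$
and its analogue $\iota_2$ with the roles of $x$ and $y$ exchanged. *Mirroring* $\mathcal D$ means exchanging the two coordinates.

Up to mirroring, there are 51 nonsingular step sets with infinite group [BM]. The following nine, and their mirror images, are called *exceptional*. The labels are those of [DHRS].

| Steps (without NE) | Label | Steps (with NE) | Label |
|---|---|---|---|
| N, E, SW, S | IIB.1 | NE, N, S, W | IIC.1 |
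| N, E, SW, SE | IIB.2 | NE, N, S, W, SW | IIC.2 |
| N, E, SW, S, SE | IIB.6 | NE, N, S, E, W | IIC.5 |
| N, E, NW, S | IIB.3, mirrored | NE, N, S, E, SW | IIC.4, mirrored |
| N, E, NW, S, SE | IIB.7 | | |

**Theorem.** *Let $\mathcal D$ be nonsingular, with infinite group, and not exceptional.*

*(a) For every transcendental $t\in\mathbb C$ with $|t|<1/|\mathcal D|$ and every $y_0$ with $|y_0|\le1$, the function $x\mapsto Q(x,y_0,t)$ satisfies no nonzero polynomial differential equation over $\mathbb C(x)$. The same holds with $x$ and $y$ exchanged.*

*(b) The series $Q(x,y,t)$ satisfies no nonzero polynomial differential equation over $\mathbb C(x,y,t)$, either in $x$ or in $y$. In particular, it is not holonomic.*

Part (b) is Theorem 1 of [DHRS]. Part (a), with $t>0$ and $y_0=0$, is the form proved in Section 5 of that paper. The nine exceptional series are differentially algebraic by [BBR]. We neither use nor reprove that result.

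### Previous proofs

The proof in [DHRS] has four stages.

1. Following Kurkova and Raschel [KR], the kernel curve is uniformized explicitly, and $Q(x,0,t)$ and $Q(0,y,t)$ are continued meromorphically to its universal cover. This yields a difference equation.
2. Difference Galois theory turns differential algebraicity into a telescoping relation for an elliptic function $b$.
3. Riemann–Roch reductions turn that relation into a cancellation condition on the poles of $b$.
4. The condition is refuted for five families of models separately.

Hardouin and Singer [HS] simplified the last stage and extended it to weighted walks. They showed that the condition is equivalent to the decoupling property of [BBR], and to two particular poles lying in one orbit, which they decide using Mordell–Weil lattices. Dreyfus and Raschel [DR] reworked the continuation. There are also versions using Tate curves [DH] and theta functions [EP]. To my knowledge, all existing proofs continue the series to a cover of the curve and then apply a criterion from difference Galois theory.

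### What is new

* **Continuation is unnecessary.** We move a hypothetical differential equation around the curve, instead of moving its solution. The series are evaluated only where they converge. Stages 1–3 become Proposition 2, which has a short direct proof.
* **One observation handles all 28 non-exceptional models containing NE.** It is that the two generators of the infinite dihedral group are not conjugate. This replaces the treatment of the "generic" models in [DHRS] and the separate treatments of III and IIC.3.
* **The rational root theorem replaces the long valuation analysis** of rational fixed points in [DHRS, §4.1].

Several ideas are borrowed. The curve and its involutions are classical [FIM, BM]. The function $b$, the cancellation condition, and the use of pole orders, conjugate poles and rational fixed points come from [DHRS]. The focus on a single pair of poles is as in [HS]. The minimal-equation argument is the one used by Hölder [H] and Ostrowski [O] for the Gamma function. The proof below, however, assumes only textbook facts.

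## 2. The curve

In Sections 2–4, $\mathcal D$ is nonsingular with infinite group, and $t$ is a fixed transcendental number with $|t|<1/|\mathcal D|$. Put $K=xy(1-t\chi)$. Decomposing a walk by its last step gives the usual equation
$$K(x,y)\,Q(x,y,t)=xy-F(x)-G(y),\tag{1}$$
where
$$F(x)=tC(x)Q(x,0,t),\qquad G(y)=t(d_{\rm NW}y^2+d_{\rm W}y+d_{\rm SW})Q(0,y,t)-t\,d_{\rm SW}Q(0,0,t).$$

Let $X\subset\mathbb P^1\times\mathbb P^1$ be the curve $K=0$, of bidegree $(2,2)$. It meets the four boundary lines at the roots of the following quadratics, where a drop in degree means a root at $\infty$:
$$
\begin{aligned}
x=\infty&:\ d_{\rm NE}y^2+d_{\rm E}y+d_{\rm SE},&\qquad y=\infty&:\ d_{\rm NE}x^2+d_{\rm N}x+d_{\rm NW},\\
x=0&:\ d_{\rm NW}y^2+d_{\rm W}y+d_{\rm SW},& y=0&:\ d_{\rm SE}x^2+d_{\rm S}x+d_{\rm SW}.
\end{aligned}\tag{2}
$$
By nonsingularity, none of these quadratics is zero. The discriminant of $K$ with respect to $y$ is
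$$\Delta(x)=(x-tB)^2-4t^2AC.$$

**Lemma 1.**

*(i) $X$ is smooth and isomorphic to a torus $\mathbb C/\Lambda$, with coordinate $z$. The functions $x$ and $y$ have degree two on $X$. The involutions $\sigma_1$ and $\sigma_2$ that exchange the points with equal $x$, respectively equal $y$, have the form $z\mapsto c_1-z$ and $z\mapsto c_2-z$.*

*(ii) The translation $\tau=\sigma_2\sigma_1$ has infinite order. Thus $\Gamma=\langle\sigma_1,\sigma_2\rangle$ is infinite dihedral.*

*(iii) The open subsets $U_1=\{|x|<1\}$ and $U_2=\{|y|<1\}$ of $X$ are connected, and they intersect.*

*Proof.* (i) A singular point with $x,y\notin\{0,\infty\}$ would make $1/t$ a critical value of $\chi$. But the critical values of $\chi$ are algebraic, since they are finite in number and permuted by $\operatorname{Aut}(\mathbb C)$.

For a singular point on a boundary line, we may assume that $x=0$ and $y\ne\infty$, because the symmetries of the square preserve nonsingularity of $\mathcal D$. Then $y$ is algebraic by (2). The equation $K_x=y-t(d_{\rm N}y^2+d_{\rm S})=0$ therefore forces $y=0$ and $d_{\rm S}=0$. Now $K=K_y=0$ gives $d_{\rm SW}=d_{\rm W}=0$, contrary to nonsingularity.

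So $X$ is smooth. A smooth curve of bidegree $(2,2)$ is connected of genus one, and its two projections are ramified double covers. Hence $\sigma_1$ and $\sigma_2$ have fixed points. A holomorphic involution of a torus with a fixed point has the form $z\mapsto c-z$.

(ii) Take a point $(x,y)\in X$ with $x$ transcendental over $\mathbb Q(t)$. Since $t=1/\chi(x,y)$, its coordinates are algebraically independent over $\mathbb Q$. At such a point $\sigma_k$ agrees with $\iota_k$, by Vieta's formula, and the image again has independent coordinates. So $\tau^n=1$ would imply the identity of rational maps $(\iota_2\iota_1)^n=1$.

(iii) By Rouché's theorem, the polynomial $K(x,x)=x^2-tx^2\chi(x,x)$ has a zero with $|x|<1$. Hence $U_1\cap U_2\neq\emptyset$.

Since $A(1)+B(1)+C(1)=|\mathcal D|$, on the circle $|x|=1$ we have
$$|x-tB|\ \ge\ 1-|t|B(1)\ >\ |t|\big(A(1)+C(1)\big)\ \ge\ 2|t|\,|AC|^{1/2}.$$
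By Rouché's theorem, $\Delta$, $(x-tB)^2$ and $x^2$ all have two zeros in the unit disc. So the double cover $x:U_1\to\{|x|<1\}$ has a fibre consisting of a single point. The map is proper, so every component of $U_1$ maps onto the disc and contains that point. Thus $U_1$ is connected, and likewise $U_2$. ∎

Let $\mathbb K=\mathbb C(X)$ be the field of meromorphic functions on $X$, and let primes denote $d/dz$. Put
$$f=F(x)\ \text{ on }U_1,\qquad g=G(y)\ \text{ on }U_2,\qquad h=xy\in\mathbb K.$$
The set $U_k$ is stable under $\sigma_k$. By the definitions and (1),
$$f\circ\sigma_1=f\ \text{ on }U_1,\qquad g\circ\sigma_2=g\ \text{ on }U_2,\qquad f+g=h\ \text{ on }U_1\cap U_2.\tag{3}$$

A function is *D-algebraic* if its derivatives of orders $0,1,2,\dots$ are algebraically dependent over $\mathbb K$. Equivalently, they generate a field of finite transcendence degree over $\mathbb K$. It does not matter whether we use $d/dz$, $d/dx$ or $d/dy$, since these derivations are $\mathbb K$-multiples of one another. By (3) and the identity theorem, $f$ is D-algebraic if and only if $g$ is.

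## 3. A differential equation forces poles to cancel

Define
$$b=h\circ\sigma_1-h=x\,(y\circ\sigma_1-y)\in\mathbb K.$$
The *principal part* of $\varphi\in\mathbb K$ at $p\in X$ is the polar part of the Laurent series of $\varphi(p+u)$. It is an element of $u^{-1}\mathbb C[u^{-1}]$.

**Proposition 2.** *If $g$ is D-algebraic, then the principal parts of $b$ at the points of any $\tau$-orbit sum to zero.*

*Proof.* Choose $n$ such that $g,g',\dots,g^{(n)}$ are algebraically dependent over $\mathbb K$. For $P\in\mathbb K[Z_0,\dots,Z_n]$, write $P[\varphi]=P(\varphi,\varphi',\dots,\varphi^{(n)})$.

For a map $\gamma:z\mapsto\pm z+c$, let $P^\gamma$ be obtained by composing the coefficients of $P$ with $\gamma$ and replacing $Z_j$ by $(\pm1)^jZ_j$. Then
$$P[\varphi]\circ\gamma=P^\gamma[\varphi\circ\gamma],\qquad (P^{\sigma_2})^{\sigma_1}=P^\tau .$$

*Step 1: moving an equation.* By (3),
$$
\begin{aligned}
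P[g]=0\text{ on }U_2\ &\Longrightarrow\ P^{\sigma_2}[g]=0\text{ on }U_2\\
&\Longrightarrow\ P^{\sigma_2}[h-f]=0\text{ on }U_1\\
&\Longrightarrow\ P^{\tau}[h\circ\sigma_1-f]=0\text{ on }U_1\\
&\Longrightarrow\ P^{\tau}[g+b]=0\text{ on }U_2 .
\end{aligned}
$$
The first and third implications come from composing with $\sigma_2$ and $\sigma_1$. In the second and fourth, the new identity holds on the nonempty open set $U_1\cap U_2$. It therefore holds on the whole connected set $U_1$ or $U_2$.

*Step 2: a minimal equation.* Order the monomials in $Z_0,\dots,Z_n$ by total degree, then lexicographically. Among the nonzero $P$ with $P[g]=0$, choose one with the least leading monomial, and make its leading coefficient $1$. Let $m\ge1$ be its degree.

By Step 1, the polynomial $P^\tau(Z_0+b,\dots,Z_n+b^{(n)})$ also annihilates $g$. It has the same leading term as $P$, so by minimality it equals $P$. Comparing the homogeneous parts of degrees $m$ and $m-1$ gives
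$$P_m^\tau=P_m,\qquad \sum_{j=0}^n b^{(j)}\,\frac{\partial P_m}{\partial Z_j}=P_{m-1}-P_{m-1}^\tau .$$

A $\tau$-invariant element of $\mathbb K$ is constant, because $\tau$-orbits are infinite. So $P_m$ has constant coefficients. In the second identity, extract the coefficient of a monomial that occurs in some $\partial P_m/\partial Z_j$. We get
$$\sum_{j=0}^n\lambda_j\,b^{(j)}=r-r\circ\tau,\tag{4}$$
with $r\in\mathbb K$ and constants $\lambda_j$ that are not all zero.

*Step 3: summing over an orbit.* Fix a $\tau$-orbit. For $\varphi\in\mathbb K$, let $\Pi(\varphi)$ be the sum of the principal parts of $\varphi$ at the points of this orbit. Only finitely many terms are nonzero, and
$$\Pi(\varphi\circ\tau)=\Pi(\varphi),\qquad \Pi(\varphi')=\frac{d}{du}\Pi(\varphi).$$
So (4) gives $\sum_j\lambda_j\,\Pi(b)^{(j)}=0$. If $\Pi(b)$ were nonzero, its successive derivatives would have poles of distinct orders at $u=0$, and would be linearly independent. Hence $\Pi(b)=0$. ∎

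## 4. Cancellation forces an exceptional step set

**Proposition 3.** *If $f$ and $g$ are D-algebraic, then $\mathcal D$ is exceptional.*

*Proof.* The statement is invariant under mirroring. We use two elementary facts.

* In the infinite dihedral group $\Gamma$, every reflection $\tau^n\sigma_1$ is conjugate to exactly one of $\sigma_1$ and $\sigma_2$.
* Let $k\subset\mathbb C$ be a field containing $t$. Then $\Gamma$ preserves the set of points of $X$ with coordinates in $k\cup\{\infty\}$, and on this set it commutes with every automorphism of $k$ that fixes $t$. Indeed, $K$ has coefficients in $\mathbb Q(t)$, and each $\sigma_i$ passes from one root of a quadratic to the other.

### Case 1: ${\rm NE}\notin\mathcal D$

By (2), the point $o=(\infty,\infty)$ lies on $X$. It is the only common pole of $x$ and $y$. By nonsingularity and mirroring, we may assume that ${\rm N}\in\mathcal D$. Then the two poles of $y$ are simple.

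Suppose that ${\rm E}\notin\mathcal D$. Then $o$ is a double pole of $x$, and $\sigma_1o=o$. So $h$ has a triple pole at $o$ and at most simple poles elsewhere. The same is true of $b$, since $b(o+u)=h(o-u)-h(o+u)$. This contradicts Proposition 2.

Hence ${\rm E}\in\mathcal D$, and $x$ has simple poles at $o$ and at $\sigma_1o\ne o$. Now $h$ has a double pole at $o$ and at most simple poles elsewhere. So the multiple poles of $b$ are exactly $o$ and $\sigma_1o$. By Proposition 2 they lie in one $\tau$-orbit, which means that $o$ is fixed by a reflection $\tau^n\sigma_1$.

It follows that some point of $\Gamma o$ is fixed by $\sigma_1$ or by $\sigma_2$. Our conditions on N, E and NE are now symmetric, so after mirroring we may assume that it is fixed by $\sigma_1$. Its abscissa $\xi$ is finite, since $\sigma_1$ exchanges the two poles of $x$, and $\xi\in\mathbb Q(t)$. With $s=1/t$, the number $\xi$ is a root of
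$$s^2\Delta(x)=(x^2-sx+d_{\rm W})^2-4(x+d_{\rm NW})(d_{\rm SE}x^2+d_{\rm S}x+d_{\rm SW}).$$
This is a monic quartic over the unique factorization domain $\mathbb Z[s]$. Its constant term is the integer $c=d_{\rm W}^2-4d_{\rm NW}d_{\rm SW}$.

Suppose that $c\ne0$. By the rational root theorem, $\xi$ lies in $\mathbb Z[s]$ and divides $c$, so it is a nonzero integer. Then $s^2\Delta(\xi)=0$ is a quadratic equation for $s$ over $\mathbb Z$, with leading coefficient $\xi^2$. This is impossible because $s$ is transcendental.

So $c=0$. Thus ${\rm W}\notin\mathcal D$, and $\mathcal D$ does not contain both NW and SW. By nonsingularity, if ${\rm SW}\notin\mathcal D$ then NW and S both belong to $\mathcal D$. This leaves six step sets:
$$\{{\rm N,E,SW}\}\cup T\ \text{ with }T\subseteq\{{\rm S,SE}\},\qquad \{{\rm N,E,NW,S}\}\cup T\ \text{ with }T\subseteq\{{\rm SE}\}.\tag{5}$$

### Case 2: ${\rm NE}\in\mathcal D$

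Now $x$ and $y$ have no common pole. Let $p,\sigma_1p$ be the poles of $x$, and let $q,\sigma_2q$ be the poles of $y$.

The function $b=x\,(y\circ\sigma_1-y)$ has a simple pole at $p$:

* If $\sigma_1p\neq p$, then $x$ has a simple pole at $p$, and $y(\sigma_1p)\ne y(p)$.
* If $\sigma_1p=p$, then $x$ has a double pole at $p$. Since $X$ is smooth, $y$ is a local coordinate there, so $y(p-u)-y(p+u)$ has a simple zero.

Since $b(\sigma_1p+u)=-b(p-u)$, the residues of $b$ at $p$ and $\sigma_1p$ are equal, so they cannot cancel each other. By Proposition 2, the $\tau$-orbit of $p$ contains a pole of $b$ other than $p$ and $\sigma_1p$. That point is a pole of $y$ or of $y\circ\sigma_1$. Hence **all poles of $x$ and $y$ lie in a single $\Gamma$-orbit $\mathcal O$.**

By (2), the points of $\mathcal O$ have coordinates in $\overline{\mathbb Q}(t)\cup\{\infty\}$. Let a bar denote the automorphism of $\overline{\mathbb Q}(t)$ that fixes $t$ and acts on $\overline{\mathbb Q}$ by complex conjugation. It commutes with $\Gamma$. We claim:

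> $(*)$ There are no points $v,w\in\mathcal O$ with $\sigma_1v=\bar v$ and $\sigma_2w=\bar w$.

Otherwise, write $w=\gamma v$ with $\gamma\in\Gamma$. Then $\sigma_2\gamma v=\gamma\bar v=\gamma\sigma_1v$. So the translation $\sigma_1\gamma^{-1}\sigma_2\gamma$ fixes $v$ and is therefore the identity. This makes $\sigma_1$ and $\sigma_2$ conjugate, a contradiction.

If ${\rm SE}\in\mathcal D$, the ordinates of $p$ and $\sigma_1p$ are the non-real roots of $y^2+d_{\rm E}y+1$, so $\sigma_1p=\bar p\ne p$. If ${\rm SE}\notin\mathcal D$, then $\bar p=p$. Likewise $\sigma_2q=\bar q\ne q$ if ${\rm NW}\in\mathcal D$, and $\bar q=q$ otherwise.

Since $p$ and $q$ lie in one orbit, $\bar p=p$ if and only if $\bar q=q$. So $\mathcal D$ contains both or neither of SE and NW. By $(*)$, it contains neither.

Then $\mathcal O$ contains the points $(\infty,0)$ and $(0,\infty)$, each equal to its own conjugate. By (2):

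* $\sigma_1$ fixes $(\infty,0)$ if ${\rm E}\notin\mathcal D$, and fixes $(0,\infty)$ if ${\rm W}\notin\mathcal D$;
* $\sigma_2$ fixes $(\infty,0)$ if ${\rm S}\notin\mathcal D$, and fixes $(0,\infty)$ if ${\rm N}\notin\mathcal D$.

By $(*)$ again, $\mathcal D$ contains both E and W, or both N and S. After mirroring, we may assume the latter. By nonsingularity, $\mathcal D$ contains W or SW. This leaves six step sets:
$$\{{\rm NE,N,S}\}\cup T,\qquad \{{\rm NE,N,S,E}\}\cup T,\qquad\text{with }\ \emptyset\ne T\subseteq\{{\rm W,SW}\}.\tag{6}$$

### Conclusion

Three of the twelve sets in (5) and (6) have a finite group, and so are excluded by hypothesis.

* For $\{{\rm N,E,SW}\}$ and $\{{\rm NE,N,S,E,W,SW}\}$, we have $\iota_1=(x,\frac1{xy})$ and $\iota_2=(\frac1{xy},y)$, so $(\iota_2\iota_1)^3=1$.
* For $\{{\rm NE,N,S,SW}\}$, we have $\iota_1=(x,\frac1{xy})$ and $\iota_2=(\frac1{xy^2},y)$, so $(\iota_2\iota_1)^4=1$.

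The other nine are exactly the sets in the table of Section 1. ∎

## 5. Proof of the Theorem

(a) Suppose that $x\mapsto Q(x,y_0,t)$ satisfies a nonzero polynomial differential equation over $\mathbb C(x)$. By (1), so does
$$F(x)=xy_0-G(y_0)-K(x,y_0)\,Q(x,y_0,t).$$
Then $f$ and $g$ are D-algebraic. By Proposition 3, $\mathcal D$ is exceptional, contrary to hypothesis. Mirroring gives the statement in $y$.

(b) Suppose that $P(Q,\partial_xQ,\dots,\partial_x^nQ)=0$ with $P\neq0$. After clearing denominators, the coefficients of $P$ lie in $\mathbb C[x,y,t]$. The pairs $(y_0,t_0)$ with $t_0$ transcendental are dense in $\{|y|<1,\ |t|<1/|\mathcal D|\}$. So $P$ remains nonzero when specialized at one of them. Since $Q$ converges there for $|x|<1$, we obtain a nonzero equation for $x\mapsto Q(x,y_0,t_0)$, contradicting (a). The argument in $y$ is the same. ∎
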